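# Logarithmic thermal correlation length of strongly interacting 1D bosons in disordered lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how temperature limits the coherence of the one-dimensional Bose glass. We consider hard-core bosons in a quasi-periodic lattice with an additional random potential of any nonzero strength. We prove that the disorder-averaged one-body correlation function of the ground state decays at exactly the rate $1/\xi_0=-\Lambda(-1)$, where $\Lambda$ is the generalized Lyapunov exponent. At low temperature the rate is $1/\xi_0+1/\xi_T$, with $\xi_T\simeq 2\ln^2(J/T)/[\pi^2\Lambda''(-1)]$. The thermal correction therefore exceeds every positive power of $T$, and the crossover temperature found numerically for the ideal quasi-periodic lattice drops to zero. For any repulsion and $T\gg J$, an explicit formula with an error bound accounts both for that crossover and for its loss in a random potential.

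## I. Introduction

Disorder turns a one-dimensional (1D) gas of strongly repulsive bosons into a Bose glass, a gapless insulator whose phase coherence decays exponentially with distance [1,2]. The phase is defined at zero temperature, whereas cold-atom experiments [3] run at temperatures comparable to the tunneling energy $J$. One therefore needs to know how much of the decay is thermal.

Gori *et al.* [4] studied this question for a quasi-periodic lattice of strength $\Delta$. They split the inverse correlation length as

$$\frac1{\xi(T)}=\frac1{\xi_0}+\frac1{\xi_T}\tag{1}$$

and used the thermal correlation length $\xi_T$ as a fit parameter. From exact diagonalization of up to 13 sites, they concluded that the strongly interacting Bose glass keeps its ground-state length $\xi_0$ up to a crossover temperature $T_0\propto\Delta$. They defined $T_0$ as the point where $1/\xi(T)$ rises most steeply. Related numerical results are given in Refs. [5,6], and a renormalization-group treatment of random potentials also finds a crossover scale [7].

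On the rigorous side, correlations of hard-core bosons in a random potential are known to decay exponentially [8–10]. Those results are upper bounds, which identify neither the rate nor its temperature dependence. Numerically, averaged and typical correlations decay at different rates [11]. To our knowledge, neither term of Eq. (1) has been determined for the averaged correlation function, whose Fourier transform is the momentum distribution.

Here we determine both terms for hard-core bosons in the thermodynamic limit. The lattice is the sum of a quasi-periodic and a random potential, and the random part may be arbitrarily weak. The physical picture is as follows. The average is dominated by rare resonant stretches, along which the logarithm of the wave function performs a random walk without drift. Temperature washes out resonances narrower than $T$. This confines the walk to a window of width proportional to $\ln(J/T)$, at a cost per site proportional to the inverse square of the width.

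This mechanism has precedents. D. S. Fisher found an inverse-square logarithm in the averaged thermal length of the random transverse-field Ising chain near its critical point [12]. Corrections of the same form arise for fronts with a cutoff [13] and near the Anderson transition on the Bethe lattice [14,15]. We use the known symmetry $\Lambda(q)=\Lambda(-2-q)$ and its link to representations of $SL(2,\mathbb R)$ [16,17]. The main new step is to turn disorder-averaged spherical functions into matching upper and lower barriers for the thermal problem.

Sec. II defines the model and states the result. Sec. III develops the tools. Sec. IV treats the ground state. Sec. V derives the thermal correlation length and discusses the crossover temperature, including finite interactions. Sec. VI concludes.

## II. Model and correlation lengths

We consider the grand-canonical Bose-Hubbard chain

$$H=-J\sum_x(b_x^\dagger b_{x+1}+\text{h.c.})+\frac U2\sum_x n_x(n_x-1)+\sum_xW_xn_x,$$

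$$W_x=\Delta\cos(2\pi\delta x+\varphi)+\epsilon_x-\mu .\tag{2}$$

Here $\delta$ is irrational, $\Delta\ge0$ and $0<U\le\infty$. The $\epsilon_x$ are independent. Their common density is supported on $[-w,w]$ and lies between two positive constants there. The case $w=0$, meaning $\epsilon_x=0$, is the untrapped model of Ref. [4].

We set the lattice spacing and $k_B$ to one, and $J=1$ unless it is displayed. The average over the $\epsilon_x$ is denoted by $\mathbb E$. Positive constants $c,C$ may depend on the model, but not on positions, lengths or $\varphi$. They do not depend on temperature unless this is stated.

With $g_{ij}=\langle b_i^\dagger b_j\rangle_T$, the correlation length is

$$\frac1{\xi(T)}=-\lim_{r\to\infty}\frac1r\ln\mathbb E\,g_{i,i+r}.\tag{3}$$

The same limit in the ground state defines $\xi_0$, and Eq. (1) then defines $\xi_T$. We work with open chains extending at least $r^2$ sites beyond both points. All estimates are uniform in the chain, in $i$ and in $\varphi$. They therefore hold in the thermodynamic limit and after averaging over positions.

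The single-particle transfer matrices and the generalized Lyapunov exponent are

$$M_x=\begin{pmatrix}W_x&-1\\1&0\end{pmatrix},\qquad \Lambda(q)=\lim_{L\to\infty}\frac1L\ln\mathbb E\,|M_L\cdots M_1v|^q ,\tag{4}$$

where $v$ is any unit vector.

**Theorem.** *Let $U=\infty$ and $w>0$. Let $\mu$ lie at distance less than $w$ from the single-particle spectrum of the quasi-periodic lattice. Then the limits (3) and (4) exist, $\Lambda$ is analytic near $-1$, and $\sigma^2=\Lambda''(-1)$ is positive. Moreover*

$$\frac1{\xi_0}=-\Lambda(-1)>0,\tag{5}$$

*and, as $T\to0$,*

$$\frac1{\xi_T}=\frac{\pi^2\sigma^2}{2\ln^2(J/T)}\left[1+O\!\left(\frac{\ln\ln(J/T)}{\ln(J/T)}\right)\right].\tag{6}$$

The condition on $\mu$ selects the gapless regime. If the distance exceeds $w$, then $\mu$ lies outside the spectrum of every infinite sample.

## III. Theoretical methods

### A. Cutting the chain

This subsection applies to all $U\in(0,\infty]$ and $w\ge0$. With $\beta=1/T$, let

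$$G_{xy}(\tau)=Z^{-1}\mathrm{Tr}\big[e^{-(\beta-\tau)H}b_x^\dagger e^{-\tau H}b_y\big],\qquad \chi_{xy}=\int_0^\beta G_{xy}(\tau)\,d\tau,$$

with $G$ extended periodically in $\tau$. We write $\chi[x,y]$ for $\chi_{xy}$ in the isolated chain $[x,y]$. Put $m=2+(2J+\Delta+w+|\mu|+T)/U$.

**Lemma 1.** *For $x\le k<y$,*

$$e^{-2mJ/T}\le\frac{\chi[x,y]}{J\,\chi[x,k]\,\chi[k+1,y]}\le e^{4mJ/T}.\tag{7}$$

*For $j\ge i+2$, the ratio $g_{ij}/\chi[i+1,j-1]$ lies between two positive constants. They depend on $T$, but not on the chain or the sample.*

*Proof.* We first show that $0\le G_{xy}\le m$ whenever all bond strengths lie in $[0,J]$. The spectral representation and $t\ge1-e^{-t}$ give $\beta\langle b_x^\dagger[H,b_x]\rangle\ge-1$. At the site of largest mean occupation $\bar n$, this implies

$$U\bar n(\bar n-1)\le(2J+\max|W|)\,\bar n+T .$$

Hence $\bar n+1\le m$. The Cauchy-Schwarz inequality and the convexity of $G_{xx}(\tau)$ give the upper bound. Positivity is clear in the occupation basis.

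Next we use Lebowitz's duplicate variables [18]; see Ref. [19] for doubling arguments in the Bose-Hubbard model. For two copies of the system, set $b_+=(b^{(1)}+b^{(2)})/\sqrt2$ and $b_-=i(b^{(1)}-b^{(2)})/\sqrt2$ on each site. The hopping keeps its form, and the off-diagonal part of the interaction is $-\frac U4(b_+^{\dagger2}b_-^2+\text{h.c.})$.

The doubled Hamiltonian thus has nonpositive off-diagonal elements in the Fock basis of $b_\pm$. Consequently $\langle\mathcal T b_+^\dagger(1)b_+^\dagger(2)b_-(3)b_-(4)\rangle\ge0$ for any four space-time points. In the original operators this reads

$$\langle\mathcal Tb^\dagger(1)b^\dagger(2)b(3)b(4)\rangle\le G_{13}G_{24}+G_{14}G_{23}.$$

Both bounds survive the limit $U\to\infty$ in a finite chain.

Now multiply the bond $(k,k+1)$ by $\lambda\in[0,1]$. With $*$ denoting convolution in time, the last inequality gives

$$\partial_\lambda G_{xy}\le J\,(G_{xk}*G_{k+1,y}+G_{x,k+1}*G_{ky}).$$

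For $X_y=\chi_{ky}+\chi_{k+1,y}$ it follows that

$$\partial_\lambda X_y\le2\beta JmX_y,\qquad\partial_\lambda\chi_{xy}\le JX_xX_y,\qquad\partial_\lambda G_{xy}\le JmX_y .$$

Correlations across the bond vanish at $\lambda=0$. Integrating the first two inequalities gives the upper bound in Eq. (7). Using the third at the bond $(i,i+1)$, and then the second at $(j-1,j)$, gives the upper bound on $g_{ij}$.

For the lower bounds, expand the trace in powers of the hopping on the cut bonds. All terms are nonnegative, and restoring one bond multiplies $Z$ by at most $e^{2\beta Jm}$. The first-order term gives the lower bound in Eq. (7). For $g_{ij}$, cut the four bonds adjacent to $i$ and $j$, and keep one hop on each of the two inner bonds. The single-site functions $G_{ii},G_{jj}$ are bounded below by a positive $T$-dependent constant, which completes the proof. ∎

We will use the following averaging principle twice. Suppose that a quantity attached to intervals is continuous in $\varphi$, and is additive under concatenation up to a bounded error. Then its value per site converges, uniformly in $\varphi$. To see this, split the interval into blocks of length $l$, use the equidistribution of their phases, and let $l\to\infty$.

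By Eq. (7) and independence, the principle applies to $\ln\mathbb E\chi[x,y]$. Hence the limit (3) exists for every $T>0$.

### B. End-to-end susceptibility of hard-core bosons

Let $A$ be the single-particle matrix on $[1,L]$, with diagonal $W_x$ and off-diagonal entries $-1$. Denote its eigenvalues by $E_k$ and its eigenvectors by $\psi_k$. For $U=\infty$, the Jordan-Wigner transformation gives $b_1=c_1$ and $b_L=(-1)^Nc_L$, where $N$ is the particle number. Therefore

$$ZG_{1L}(\tau)=\sum_k\psi_k(1)\psi_k(L)\,e^{-(\beta-\tau)E_k}\prod_{l\ne k}(1-e^{-\beta E_l}).$$

Integrating over $\tau$ and using $(A^{-1})_{1L}=1/\det A$, we find

$$\chi[1,L]=\prod_{k=1}^L\frac{\tanh(E_k/2T)}{E_k}.\tag{8}$$

For $0<\eta\le T$,

$$\frac1{|E+2iT|}\le\frac{\tanh(E/2T)}E\le\frac{\sqrt{1+\eta^2/T^2}}{|E+i\eta|}.\tag{9}$$

The left inequality is $|\sinh t|\ge|t|$. The right one follows by treating $|E|\le T$ and $|E|>T$ separately. The thermal problem is thus reduced to estimating $\mathbb E|\det(A+i\eta)|^{-1}$.

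### C. Mixing of directions

From here through Sec. V A we assume the hypotheses of the theorem. Let $e_\theta=(\cos\theta,\sin\theta)$, with directions taken modulo $\pi$.

**Lemma 2.** *There is an $n\ge3$ such that, for all $x$, $\varphi$ and $\theta$, the direction $\theta'$ of $M_{x+n}\cdots M_{x+1}e_\theta$ has a density between $c$ and $C$.*

*Proof.* The ratio $t=\cot\theta$ evolves as $t\mapsto W_x-1/t$. After one step it has a bounded density, or equals $\infty$. After a second step its density is bounded and is $O(t^{-2})$, because arriving near a large $t$ confines the previous ratio to a set of length $O(t^{-2})$. This proves the upper bound.

For the lower bound, let $A^0$ be the single-particle operator with $\epsilon_x=0$. By hypothesis, some finitely supported $\psi$ satisfies $\|A^0\psi\|<w'\|\psi\|$ with $w'<w$. The inequality persists for an open set of phases. Since $\delta$ is irrational, for large $n$ every interval of $n$ sites supports such a vector, vanishing at both end sites.

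Call the interval $[1,n]$. Write $\epsilon_x=h+\epsilon_x'$, where $\epsilon'_1=0$ and $|\epsilon'_x|\le a=(w-w')/2$. Prescribing $\theta$ and $\theta'$ amounts to real boundary conditions $u_0=\alpha u_1$ and $u_{n+1}=\alpha'u_n$. These alter only the first and last diagonal entries of $A^0+\epsilon'$. By the trial vector, the resulting symmetric matrix has an eigenvalue $-h$ with $|h|\le w'+a$.

Thus, as $h$ runs over this allowed range, $\theta'$ covers the circle. Infinite $\alpha$ or $\alpha'$ are included by continuity. The map $h\mapsto\theta'$ is uniformly Lipschitz, so a set of directions of measure $l$ has a preimage of measure at least $cl$. Integration over $\epsilon'$ gives the lower bound. ∎

By Lemma 2, for each real $q$ the moment $\mathbb E|M_L\cdots M_{x+1}e_\theta|^q$ varies with $\theta$ by at most a bounded factor. Its logarithm is therefore additive up to a bounded error. The averaging principle shows that $\Lambda(q)$ exists. It is convex, with $\Lambda(0)=0$.

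### D. Averaged spherical functions

Fix $L$. For $0\le x\le L$ define

$$f_x^s(v)=\mathbb E|M_L\cdots M_{x+1}v|^{-1+is},\qquad N_x(s)=\int_0^\pi f_x^s(e_\theta)\frac{d\theta}\pi .$$

For $z=X+iY$ with $Y>0$, let $K(z,v)=Y/|v_1-zv_2|^2$ be the Poisson kernel, and set

$$\Psi_x^s(z)=\int_0^\pi K(z,e_\theta)^{(1+is)/2}f_x^s(e_\theta)\frac{d\theta}\pi .\tag{10}$$

The matrices act on $z$ by $M_xz=W_x-1/z$, and $K(Mz,Mv)=K(z,v)$. The integrand of Eq. (10) is homogeneous of degree $-2$ in $v$. Its angular integral is therefore invariant under unimodular substitutions, which gives

$$\Psi_{x-1}^s(z)=\mathbb E\,\Psi_x^s(M_xz).\tag{11}$$

Let $D(z)$ be the hyperbolic distance from $z$ to $i$, so that $2\cosh D=(1+|z|^2)/Y$. The quadratic form $1/K(z,\cdot)$ has eigenvalues $e^{\pm D}$. In the variable $\ell=\ln K$, the measure $K^{1/2}d\theta/\pi$ therefore takes the classical Mehler form

$$\frac{d\ell}{\pi\sqrt{2(\cosh D-\cosh\ell)}},\qquad|\ell|<D.\tag{12}$$

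This measure is even, so $\Psi_L^s$ is even in $s$ and real for real $s$. By Eq. (11), the same holds for every $\Psi_x^s$ and for $N_x(s)=\Psi_x^s(i)$.

The next lemma adapts standard transfer-operator perturbation theory [17] to a quasi-periodic background.

**Lemma 3.** *There is an $s_0>0$ such that $N_x(s)\neq0$ for complex $|s|<s_0$, and $\nu_x^s(\theta)=f_x^s(e_\theta)/N_x(s)$ satisfies*

$$c\le\nu_x^0\le C,\qquad|\nu_x^s-\nu_x^0|\le C|s|.\tag{13}$$

*Furthermore*

$$\lim_{L\to\infty}\frac{\ln N_0(s)}L=\Lambda(-1+is)=\Lambda(-1)-\frac{\sigma^2s^2}2+O(s^4),\tag{14}$$

*with $\sigma^2>0$ and $\Lambda(-1)<0$.*

*Proof.* The bounds on $\nu^0_x$ follow from Lemma 2. The ratio $\phi_x=f_x^s/f_x^0$ obeys

$$\phi_x(\theta)=\tilde{\mathbb E}_\theta\big[\,|M_{x+n}\cdots M_{x+1}e_\theta|^{is}\,\phi_{x+n}(\theta')\big].$$

Here $\tilde{\mathbb E}_\theta$ is a probability average under which $\theta'$ has density at least $c$. The first factor differs from 1 by at most $C|s|$.

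Suppose that the range of $\phi_{x+n}/\phi_{x+n}(0)$ has diameter at most $C_1|s|\le1$. Then the range of $\phi_x/\phi_{x+n}(0)$ has diameter at most $[(1-c)C_1+4C]|s|$, and it lies within $(C_1+2C)|s|$ of 1. For large $C_1$ and then small $s_0$, the assumption is reproduced for $\phi_x$. It holds trivially for $L-x<n$.

Thus $\phi_x=\phi_x(0)[1+O(s)]$, and $\phi_x(0)$ changes by a factor $1+O(s)$ per block. This gives Eq. (13) and shows that $L^{-1}\ln N_0(s)$ is analytic and uniformly bounded. It converges for imaginary $s$, so by Vitali's theorem it converges on the whole disc. Evenness gives the expansion (14).

The number $\sigma^2$ is the limiting variance per site of $\ln|M_L\cdots M_1e_\theta|$, under the law weighted by $|M_L\cdots M_1e_\theta|^{-1}$. Condition on the directions after every $n$ steps. The block increments of the logarithm are then independent. By Lemma 2, each pair of consecutive directions has joint density at least $c$.

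Each conditional variance is almost surely positive, because the image vector $(u_{n+1},u_n)$ has a density in $\mathbb R^2$. Indeed, its Jacobian with respect to the last two potentials is $\pm u_nu_{n-1}$, which is almost surely nonzero. After averaging over $\varphi$, every block contributes at least the same positive amount, so $\sigma^2>0$. Finally, convexity and $\Lambda'(-1)=0$ give $\Lambda(-1)<\Lambda(0)=0$. ∎

## IV. Zero-temperature correlation length

We now prove Eq. (5). In this section $A$ refers to the whole chain, $r=j-i$, and

$$Q(E)=(A-E)^{-1},\qquad S=\operatorname{sgn}A,\qquad S_{xy}=\frac1\pi\int_{\mathbb R}Q_{xy}(i\omega)\,d\omega\quad(x\neq y).$$

Eliminating all sites except $i$ and $j$ gives

$$Q_{ij}(E)=\frac{\Gamma(E)}{a_1(E)a_2(E)-\Gamma(E)^2},\qquad\Gamma(E)=\frac1{\det(A_{[i+1,j-1]}-E)}.\tag{15}$$

Here $a_1$ is $W_i-E$ minus the diagonal resolvent elements, at the sites $i\pm1$, of the two pieces adjacent to $i$. The function $a_2$ is defined likewise at $j$. We have $|a_{1,2}(i\omega)|\ge|\omega|$ and $|\Gamma(i\omega)|\le|\Gamma(0)|$.

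Fix $q<1$ close to 1. The number $1/\Gamma(0)$ is the first component of $M_{j-1}\cdots M_{i+1}e_0$. Lemma 2 and the integrability of $|\cos\theta|^{-q}$ therefore give

$$\mathbb E|\Gamma(0)|^q=e^{[\Lambda(-q)+o(1)]r}.\tag{16}$$

### A. Upper bound on the correlations

By Ref. [20], $2g_{ij}$ is the modulus of the determinant of the block of $S$ with rows $[i,j-1]$ and columns $[i+1,j]$. Such determinants were bounded in Refs. [9,10]. We need a version that loses nothing in the exponent.

Let $\Pi$ denote projections on sets of sites, and put $\varepsilon=\|\Pi_{\le i}S\,\Pi_{\ge j}\|$. By counting dimensions, there is a unit vector $\psi$ supported on sites $\ge j$ such that $v=S\psi$ vanishes on sites $>j$. Then $\|\Pi_{\le i}v\|\le\varepsilon$.

Almost surely $S^2=1$, so $Sv=\psi$ vanishes on $[i,j-1]$. The block therefore maps $\Pi_{[i+1,j]}v$, of norm at least $\sqrt{1-\varepsilon^2}$, to a vector of norm at most $\varepsilon$. All its singular values are at most 1, and hence

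$$g_{ij}\le\varepsilon\le\sum_{x\le i,\;y\ge j}|S_{xy}|.\tag{17}$$

As in the fractional moment method [21], averaging Eq. (15) over $W_i$ and then $W_j$ gives

$$\mathbb E|Q_{ij}(i\omega)|^q\le C_q\,\mathbb E|\Gamma(0)|^q .\tag{18}$$

For $|\omega|\le\Omega=e^{-\Lambda(-1)}$ we use $|Q_{ij}|\le|\omega|^{q-1}|Q_{ij}|^q$. For $|\omega|>\Omega$ we use $|Q_{ij}|\le|\omega|^{-r-1}$. The latter holds because $1/Q_{ij}$ is the determinant of the Schur complement on $[i,j]$, whose singular values are at least $|\omega|$. The same estimates apply to every pair $x,y$ in Eq. (17). Summing and letting $q\to1$ gives

$$\limsup_{r\to\infty}r^{-1}\ln\mathbb Eg_{ij}\le\Lambda(-1).$$

### B. Lower bound on the correlations

The ground state has nonnegative components in the occupation basis. Therefore $g_{ij}\ge|\langle c_i^\dagger c_j\rangle|=|S_{ij}|/2$. To prevent cancellations in the integral for $S_{ij}$, we place a narrow resonance on each side of the Fermi level.

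First take the chain $[i-r^2,j+r^2]$, and set $\kappa=e^{-\sqrt r}$ and $\zeta=e^{-r^{2/3}}$. Let $\mathcal G$ be the event that

- $\ln|\Gamma(0)|=-[\Lambda'(-q)+o(1)]\,r$, where $\Lambda'(-q)>0$, and
- the pieces $[i-r^2,i-n-1]$, $[i+1,j-1]$ and $[j+n+1,j+r^2]$ have no eigenvalue in $[-\kappa,\kappa]$.

Under the law weighted by $|\Gamma(0)|^q$, the probability of $\mathcal G$ tends to 1. For the first condition, with a sufficiently slow $o(1)$, this follows from Eq. (16) and Chernoff's bound.

For the second condition, an eigenvalue in $[-\kappa,\kappa]$ forces some diagonal resolvent element of the piece, at energy $i\kappa$, to have modulus at least $1/(2r^2\kappa)$. This confines one $W_x$ to an interval of length $4r^2\kappa$ determined by the other potentials. Since $1/\Gamma(0)$ is affine in $W_x$, the weighted conditional probability of that interval is at most $C_q(r^2\kappa)^{1-q}$. The sum over $x$ tends to zero.

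The event $\mathcal G$ does not involve the $n$ potentials to the left of $i$ or the $n$ potentials to the right of $j$. The resolvent element at $i-1$ equals $u_{i-1}/u_i$, where $u$ solves the eigenvalue equation from the left end. It is thus set by the direction in Lemma 2. On $\mathcal G$, the other terms of $a_1(0)$ are at most $C/\kappa$. The same holds at $j$. With conditional probability at least $c\zeta^2\kappa^4$ we therefore have

$$\zeta\le a_1(0)\le2\zeta,\qquad-2\zeta\le a_2(0)\le-\zeta .\tag{19}$$

On this event, $a_1$ and $a_2$ are analytic and bounded by $C\kappa^{-2}$ for $|E|\le c\kappa^3$. Indeed, with $u_{i-n}=1$ we have $|u_i|\ge c\kappa$ at $E=0$, while $|u_{i-1}|\le C/\kappa$ and $|\partial_Eu_i|\le C\kappa^{-2}$ for $|E|\le\kappa/2$.

Every fixed power of $1/\kappa$ is $\zeta^{-o(1)}$. Thus the slopes $d_k=-a_k'(0)$ satisfy $1\le d_k\le\zeta^{-o(1)}$. For $|\omega|\le\sqrt\zeta$, we may replace $a_k(i\omega)$ by $a_k(0)-i\omega d_k$ and $\Gamma(i\omega)$ by $\Gamma(0)$, with relative error $\zeta^{1/2-o(1)}$. For larger $|\omega|$ we use $|a_1a_2|\ge\omega^2$. The term $\Gamma^2$ in Eq. (15) is exponentially small in $r$ and is negligible throughout. A residue calculation gives

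$$\frac{\pi S_{ij}}{\Gamma(0)}=-\frac{2\pi}{a_1(0)d_2+|a_2(0)|d_1}+O(\zeta^{-1/2-o(1)}).$$

The first term has modulus $\zeta^{-1+o(1)}$, so $|S_{ij}|\ge|\Gamma(0)|$ for large $r$. Consequently

$$\mathbb E|S_{ij}|\ge c\zeta^2\kappa^4\,\mathbb E\big[|\Gamma(0)|;\mathcal G\big]=e^{[\Lambda(-q)-(1-q)\Lambda'(-q)+o(1)]r}.\tag{20}$$

Lengthening the chain changes $S_{ij}$ by at most $Ce^{-cr^2}$ in mean. By the resolvent identity, the change in $Q_{ij}(i\omega)$ is a sum of two products of resolvent elements spanning at least $r^2$ sites. It is also at most $2/|\omega|$. We interpolate between these bounds with exponent $q/2$, and apply Cauchy-Schwarz and Eq. (18). Large $|\omega|$ is treated as in Sec. IV A.

Letting $q\to1$ in Eq. (20) completes the proof of Eq. (5).

## V. Effect of temperature on the correlation length

### A. Thermal correlation length at low temperature

Let $\eta$ be small and put $R=\ln(1/\eta)$. On $[1,L]$, solve $u_{x+1}=(W_x+i\eta)u_x-u_{x-1}$ with $u_0=0$ and $u_1=1$. The ratios $z_x=u_{x+1}/u_x$ satisfy

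$$z_x=M_xz_{x-1}+i\eta,\qquad\det(A+i\eta)=\prod_{x=1}^Lz_x .$$

Since $\operatorname{Im}(u_{x+1}\bar u_x)=\eta\sum_{k\le x}|u_k|^2$, we have

$$2\cosh D(z_x)=\frac{|u_x|^2+|u_{x+1}|^2}{\eta\sum_{k\le x}|u_k|^2}\le\frac C\eta .$$

A bounded matrix changes $D$ by a bounded amount. Hence $z_x$, $M_xz_{x-1}$ and the vertical segment between them all lie in the disc $\mathcal D=\{D\le R+C_0\}$, for a fixed $C_0$.

Our barriers are the real functions

$$F_x(z)=Y^{-1/2}\Psi_x^s(z),\qquad s=s_\pm=\frac\pi R\Big(1\pm\frac{4\ln R}R\Big).$$

Since $\operatorname{Im}M_xz=Y/|z|^2$, Eq. (11) becomes

$$|z|^{-1}\,\mathbb EF_x(M_xz)=F_{x-1}(z).\tag{21}$$

It remains to show that $F_x$ is positive and to control the shift by $i\eta$.

*Positivity.* The function $N_x(s)$ is real and nonzero for small real $s$, hence positive. By Eq. (13),

$$\frac{\Psi_x^s}{N_x(s)}=\int K^{1/2}\big[\nu_x^0\cos(s\ell/2)+O(s)\big]\frac{d\theta}\pi .$$

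On $\mathcal D$ we have $|s\ell/2|\le\pi/2+o(1)$. The cosine is thus at least $-o(1)$ everywhere, and at least $1/2$ for $|\ell|\le D/2$. The latter range carries a fraction of the measure (12) that is bounded below uniformly in $D$. Therefore, for large $R$,

$$c\int K^{1/2}d\theta\le\frac{\Psi^s_x}{N_x(s)}\le C\int K^{1/2}d\theta\quad\text{on }\mathcal D.\tag{22}$$

*The shift.* We have $Y\partial_Y\ln K=1-2B$, where $B=Y^2\sin^2\theta/|\cos\theta-z\sin\theta|^2$ lies in $[0,1]$. Hence

$$Y^{3/2}\partial_YF_x=\frac{is}2\Psi_x^s-(1+is)N_x(s)\int BK^{1/2}e^{is\ell/2}\nu_x^s\,\frac{d\theta}\pi .\tag{23}$$

Together with Eq. (22), this gives $|\partial_Y\ln F_x|\le C/Y$ on $\mathcal D$. The part of the shift that lies in $Y\ge R^3\eta$ thus changes $\ln F_x$ by at most $C/R^3$.

In the layer $Y<R^3\eta$ we need the sign of the derivative. The left side of Eq. (23) is real and the first term on the right is imaginary, so that term drops out on taking real parts. Substituting $\cot\theta=t=X+Y\tau$ gives

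$$K=\frac{1+t^2}{Y(1+\tau^2)},\qquad BK^{1/2}|d\theta|=\frac{\sqrt Y\,d\tau}{(1+\tau^2)^{3/2}\sqrt{1+t^2}} .$$

For $Y\le1$, the ratio $\sqrt{(1+t^2)/(1+X^2)}$ lies between $(1+|\tau|)^{-1}$ and $1+|\tau|$. After normalization, the measure $BK^{1/2}|d\theta|$ therefore has density at most $C/(1+\tau^2)$. Also $|\ell-D|\le C\ln(2+|\tau|)$, so $|\ell-D|$ has bounded mean under this measure. It follows that

$$\partial_YF_x=-(\text{positive factor})\times\big[\cos(sD/2)+O(1/R)\big].\tag{24}$$

In the layer, $R-3\ln R\le D\le R+C_0$, because $D\ge|\ln Y|$. For $s=s_-$ the cosine is at least $c\ln R/R$, and $F_x$ decreases with $Y$. For $s=s_+$ it is at most $-c\ln R/R$, and $F_x$ increases. Combining the two regions gives

$$\begin{aligned}F_x(z_x)&\le e^{C/R^3}F_x(M_xz_{x-1})&&\text{for }s=s_-,\\ F_x(z_x)&\ge e^{-C/R^3}F_x(M_xz_{x-1})&&\text{for }s=s_+ .\end{aligned}\tag{25}$$

*Iteration.* Put $\Xi_x=F_x(z_x)\prod_{k<x}|z_k|^{-1}$. The matrix $M_x$ is independent of $z_1,\dots,z_{x-1}$. Eqs. (21) and (25) therefore give $\mathbb E\Xi_L\le e^{CL/R^3}\mathbb E\Xi_1$ for $s_-$, and $\mathbb E\Xi_L\ge e^{-CL/R^3}\mathbb E\Xi_1$ for $s_+$.

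The disc $\mathcal D$ is compact. By Eq. (22), $\Xi_L$ is comparable to $|\det(A+i\eta)|^{-1}$. Likewise $\Xi_1$ is comparable to $N_1(s)$, and hence to $N_0(s)=\mathbb E\Psi^s_1(M_1i)$. The constants depend on $\eta$ but not on $L$.

By Eq. (14), every limit point of $L^{-1}\ln\mathbb E|\det(A+i\eta)|^{-1}$ lies between $\Lambda(-1+is_+)-C/R^3$ and $\Lambda(-1+is_-)+C/R^3$. Both bounds equal

$$\Lambda(-1)-\frac{\pi^2\sigma^2}{2R^2}+O\Big(\frac{\ln R}{R^3}\Big).\tag{26}$$

Finally, insert Eq. (9) into Eq. (8). We use Eq. (26) with $\eta=2T$ for the lower bound and with $\eta=T/\ln^2T$ for the upper bound. In both cases $R=|\ln T|+O(\ln|\ln T|)$, and the numerator in Eq. (9) costs only $O(\ln^{-4}T)$ per site. Lemma 1 transfers the result to $\mathbb Eg_{ij}$. Subtracting Eq. (5) gives Eq. (6) and completes the proof of the theorem. ∎

As an illustration, which is not part of the theorem, take $\Delta=0$ and the weak-disorder approximation $\Lambda(q)\approx\gamma(q+q^2/2)$, where $\gamma$ is the Lyapunov exponent [22]. Then $\xi_T/\xi_0\approx\pi^{-2}\ln^2(J/T)$, independently of the disorder strength.

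### B. Crossover temperature

Eq. (8) shows that the slope of $1/\xi(T)$ is at most $1/T$. Eq. (6) shows that $[1/\xi(T)-1/\xi_0]/T$ diverges as $T\to0$. The slope is therefore unbounded near $T=0$ and nowhere else. With the criterion of Ref. [4], the averaged correlation function of the hard-core Bose glass has

$$T_0=0\qquad\text{for every }w>0 .$$

The logarithm is a property of the average. By Eq. (8), the thermal part of the decay rate in a typical sample is the mean of $\ln\coth(|E|/2T)$ over the density of states. This is $O(T)$, since the density of states is bounded [23].

For $T\gg J$ the same contrast can be established at finite interaction. Applying Eq. (7) to every bond gives, for all $U\in(0,\infty]$ and $w\ge0$,

$$\left|\frac1{\xi(T)}+\int_0^{2\pi}\frac{d\varphi}{2\pi}\ln\Big[J\,\mathbb E\,\chi_{\rm at}(\Delta\cos\varphi+\epsilon-\mu)\Big]\right|\le\frac{4mJ}T .\tag{27}$$

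Here $\chi_{\rm at}$ is the susceptibility of an isolated site with occupation probabilities $p_k$:

$$\chi_{\rm at}(W)=\sum_{k\ge0}(k+1)\frac{p_k-p_{k+1}}{W+Uk},\qquad p_k\propto e^{-[Wk+Uk(k-1)/2]/T}.$$

Consider first the ideal quasi-periodic lattice, with $w=0$, $|\mu|<\Delta$ and $U=\infty$. Eq. (27) becomes

$$\frac1{\xi(T)}=\ln\frac\Delta{2J}+\int_0^{2\pi}\frac{d\varphi}{2\pi}\ln\coth\frac{|\Delta\cos\varphi-\mu|}{2T}+O(J/T).$$

The integral depends only on $T/\Delta$ and $\mu/\Delta$, and it vanishes linearly at small $T/\Delta$. This accounts for the scale $T_0\propto\Delta$ found in Ref. [4].

Now take $\Delta=0$ and a uniform distribution of $\epsilon_x$, with $|\mu|<w$ and any $U>2w$. The term $k=0$ gives $\mathbb E\chi_{\rm at}=w^{-1}[\ln(w/T)+O(1)]$, and the other terms contribute only to the $O(1)$. For $J\ll T\ll w$, at fixed $\mu/w$ and $U/w$,

$$\frac1{\xi(T)}=\ln\frac wJ-\ln\ln\frac wT+o(1).$$

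So at finite $U$, too, the averaged correlation length does not saturate when $T$ falls below the disorder strength.

## VI. Conclusions

For hard-core bosons in a lattice with a random component, we have determined both terms of the decomposition (1). The ground-state length is set by the value of the generalized Lyapunov exponent at $q=-1$. The thermal length is set by its curvature there, and grows only as $\ln^2(J/T)$. For the averaged correlation length, the thermal robustness reported in Ref. [4] thus relies on the lattice being free of randomness.

Three limitations should be noted. Eq. (6) concerns the asymptotic decay rate and makes no statement about the rms width of the momentum distribution. Its constants are not uniform as $w\to0$, so for a nearly ideal lattice it may set in only at very low temperature. At finite $U$ our estimates are sharp only for $T\gg J$. We expect the inverse-square logarithm to hold in the finite-$U$ Bose glass as well, but we have not proved this.
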